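\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\feas}{\mathcal{C}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\SREV}{\mathrm{SREV}}
\newcommand{\BREV}{\mathrm{BREV}}
\newcommand{\SINGLE}{\mathrm{SINGLE}}
\newcommand{\RESID}{\mathrm{RESIDUAL}}
\newcommand{\CORE}{\mathrm{CORE}}
\newcommand{\TAIL}{\mathrm{TAIL}}

\title{Simple Mechanisms for a Buyer with Complements:\\ The Approximation Ratio Is Between $d+3-o(1)$ and $d+4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
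We study a seller who faces one buyer with both substitutes and complements, in the hypergraph model of Eden, Feldman, Friedler, Talgam-Cohen and Weinberg. For complementarity of degree $d$, they showed that the better of selling separately and bundling together has an approximation ratio between $d/4$ and $4d+16$. We determine this ratio up to an additive $1+o(1)$. We prove that
\[
\REV\le d\cdot\SREV+4\cdot\BREV,
\]
so the ratio is at most $d+4$. We also prove that it is at least $d+1$ for every $d$, and at least $d+3-o(1)$ as $d$ grows. The coefficient $d$ is exactly optimal, however large a coefficient is allowed on $\BREV$.

The upper bound uses a revenue benchmark in which high prices are discounted by a square-root term, and a Laplace-transform inequality for maxima of independent sums. The lower bounds use nested hyperedges, of which item prices can exploit only one level. Finally, we show that for every fixed hypergraph the ratio is within an additive constant of the ratio for single-minded buyers, even with general subadditive substitutes.
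\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose a seller has several items and one buyer, whose valuation is drawn from a known distribution. With one item, a posted price is optimal~\cite{Myerson}. With more, optimal mechanisms can be very complicated, and it is natural to ask how much is lost by using a simple one. The standard candidate is the better of \emph{selling separately}, with revenue $\SREV$, and \emph{bundling together}, with revenue $\BREV$. When the items are independent, it earns a constant fraction of the optimal revenue $\REV$ from an additive buyer~\cite{BILW}, and also from a subadditive one~\cite{RW}.

\paragraph{Buyers with Complements.}
Eden et al.~\cite{EFFTW} extended this theory to complements. Their buyer has an independent value for each of several activities. An activity is a hyperedge, namely the set of items it requires, and a downwards-closed constraint limits the items she can use together. The degree of complementarity $d$ is the largest number of hyperedges that share an item. Let $\rho(d)$ be the supremum of $\REV/\max\{\SREV,\BREV\}$ over such buyers. The bounds of~\cite{EFFTW} are
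\[
d/4\le\rho(d)\le 4d+16 ,
\]
and to our knowledge they have not been improved. They leave a gap of a factor of $16$ in the cost of complementarity.

\paragraph{Main Result.}
We show that $\REV\le d\cdot\SREV+4\cdot\BREV$ (Theorem~\ref{thm:main}), and we give nearly matching instances (Proposition~\ref{prop:lb} and Theorem~\ref{thm:lb}). Together these yield
\[
d+1\le\rho(d)\le d+4\quad\text{for all }d,
\qquad\qquad
\rho(d)\ge d+3-o(1)\quad\text{as }d\to\infty .
\]
Moreover, if $a<d$ then there is no $b$ for which $\REV\le a\cdot\SREV+b\cdot\BREV$ always holds. Thus complements cost a factor of exactly $d$, and substitutes affect only the additive term.

The same picture holds more generally. In Section~\ref{sec:general} we allow any subadditive interaction between the hyperedges, and show that the ratio is still $d+\Theta(1)$. We also show that for each individual hypergraph, the worst-case ratio is within an additive $11$ of the worst-case ratio for single-minded buyers.

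\paragraph{Our Techniques.}
We keep the main combinatorial idea of~\cite{EFFTW}, which is to split the hyperedges into $d$ collections within which every hyperedge has a private item. Pricing those items runs into substitutes: a buyer who can afford a hyperedge may prefer something that was left free. The analysis in~\cite{EFFTW} pays a constant factor for this, and that factor multiplies $d$. We use instead that, when $\BREV=1$, the best alternative is worth $\sqrt t$ or more with probability at most $1/\sqrt t$. So it is enough to discount a price $t$ by $\sqrt t$. We build the resulting loss into the benchmark, where its total over all $d$ collections is only a constant times $\BREV$.

The lower bounds use trees of nested hyperedges. Values increase towards the root, but sizes increase much faster. A menu of bundles collects the value of every level, whereas item prices that profit from one level make the levels above it unaffordable. To reach $d+3$, we also use these trees to penalize a seller who withholds the buyer's cheap alternatives. This shows that a square-root loss really occurs.

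\subsection{Related Work}

\paragraph{Multi-Dimensional Auction Design.}
The comparison of $\SREV$ and $\BREV$ with $\REV$ goes back to~\cite{HN,LY,BILW}. For an additive buyer, the ratio long stood between $2$~\cite{Rubinstein} and $5.2$~\cite{MS}. Recently Huang~\cite{Huang} proved $\REV\le\SREV+\frac{\pi^2}{6}\BREV$, and Giannakopoulos and Hahn~\cite{GH} placed the ratio in $[2.19,2.5]$. These results do not cover substitutes. Subadditive buyers are treated in~\cite{RW,CZ}.

Our benchmark refines the favorite/non-favorite decomposition of Cai, Devanur and Weinberg~\cite{CDW}. Our Laplace-transform inequality is a weighted relative of the lower-tail bound for self-bounding functions~\cite{BLM}, and exponential weights are also used against $\BREV$ in~\cite{GH}. Nested families are a known obstacle to item pricing (see, e.g.,~\cite{CDKT}). Combining a part that favors item prices with a part that favors bundling follows~\cite{Rubinstein}, which gives the case $d=1$ of our bound $d+1$.

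\paragraph{Agents with Complements.}
Hypergraph valuations were studied for welfare by Abraham et al.~\cite{ABDR}. Cai et al.~\cite{CDGM} study revenue in a different model, in which complementarities are proportional to the item values.

In the special case without substitutes, a bound of our form follows by combining known results. One applies Huang's inequality with the hyperedges as items, and then Lemma~4.3 and Theorem~4.6 of~\cite{EFFTW}, to get a ratio of at most $d+\pi^2/6$. Our Proposition~\ref{prop:lb} shows that the ratio in that case is at least $d+1$. Theorem~\ref{thm:lb} shows that for large $d$, substitutes make it strictly worse.

\subsection{Discussion and Future Work}
We do not determine $\rho(d)$ exactly. For large $d$ the additive term lies between $3-o(1)$ and $4$, and for small $d$ the gap is wider. The case $d=1$ contains the additive buyer, for whom the exact ratio is open as well. It would also be interesting to know whether pricing the parts of a partition of the items can beat the coefficient $d$.

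\section{Preliminaries}\label{sec:prelim}

\paragraph{Buyer Valuations.}
Let $M$ be a finite set of items, $E$ a family of nonempty subsets of $M$ called \emph{hyperedges} (or edges), and $\feas\subseteq 2^M$ a downwards-closed family containing $E$. A weight vector $w\in\mathbb{R}_{\ge0}^E$ defines the valuation
\[
v_w(S)=\max_{T\subseteq S,\;T\in\feas}\ \sum_{e\in E:\,e\subseteq T}w_e .
\]
There are \emph{no substitutes} if $\feas=2^M$. We write $g(w)=v_w(M)$. As a maximum of sums of coordinates, $g$ is convex, nondecreasing, positively homogeneous, and $1$-Lipschitz in each coordinate.

\paragraph{Value Distributions.}
The family $\feas$ is fixed and the weights $w_e$ are independent. As in~\cite{EFFTW}, they have finite support. The distribution has \emph{complementarity $d$} if every item lies in at most $d$ hyperedges.

\paragraph{Mechanisms.}
A mechanism is a finite menu of lotteries over sets of items, with nonnegative prices, that offers $\emptyset$ for free. The buyer takes an option of maximum expected utility, and $\REV$ is the supremum of the expected payment over all menus. Restricting to item prices $p$, under which a set $S$ costs $p(S)=\sum_{i\in S}p_i$, defines $\SREV$. Also $\BREV=\sup_s s\Pr[g(w)\ge s]$. These suprema do not depend on tie-breaking, because scaling all prices by $1-\eps$ resolves ties in favor of higher payments.

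The upper bound of~\cite{EFFTW} is written with a proxy $\SREV^*$ for $\SREV$. Its proof estimates the probability that an item is actually bought, and the lower bounds there concern $\SREV$. We therefore use $\SREV$ throughout. Appendix~\ref{app:proxy} shows that the proxy, read literally, cannot be used.

\paragraph{Normalization.}
If $\BREV=0$ then all values are zero. So in proving upper bounds we scale to $\BREV=1$, which gives
\begin{equation}\label{eq:tail}
\Pr[g(w)\ge s]\le 1/s\qquad\text{for all }s>0 .
\end{equation}
We write $x_+=\max\{x,0\}$, and apply scalar functions to vectors coordinatewise.

\section{Our Benchmark and Main Theorem Statement}\label{sec:benchmark}

Split a weight $t\ge 0$ into the two parts
\[
\chi(t)=\big((\sqrt t-1)_+\big)^2,
\qquad
\psi(t)=t-\chi(t)=\begin{cases}t,&t\le1,\\ 2\sqrt t-1,&t\ge1.\end{cases}
\]
Note that $\chi'(t)=(1-t^{-1/2})_+\in[0,1]$. The buyer's \emph{favorite} $f$ is a hyperedge of largest weight, with ties broken in a fixed order. Let $w^\circ$ be the vector $w$ with $w_f$ replaced by $\psi(w_f)$.

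\begin{proposition}\label{prop:benchmark}
$\REV\le\SINGLE+\RESID$, where
\[
\SINGLE=\sum_{e\in E}\ \sup_{t\ge 0}\ \chi(t)\Pr[w_e\ge t],
\qquad
\RESID=\E[g(w^\circ)] .
\]
\end{proposition}

\begin{proof}
Fix a menu, and an optimal option for every $w\in\mathbb{R}_{\ge0}^E$. Let $u(w)\ge0$ be the resulting utility. For each set that the chosen lottery may deliver, fix a subset $T\in\feas$ that attains its value, and let $x_e(w)$ be the probability that $e\subseteq T$. Then the payment is $x(w)\cdot w-u(w)$. For every $y\ge0$, the same lottery is worth at least $x(w)\cdot y$ to type $y$. Hence
\[
x(w)\cdot y\le g(y)
\qquad\text{and}\qquad
u(y)\ge u(w)+x(w)\cdot(y-w).
\]
So $u$ is convex with subgradient $x$. In particular $x_e(t,w_{-e})$ is nondecreasing in $t$, and $\int_0^{w_e}x_e(t,w_{-e})\,dt=u(w)-u(0,w_{-e})\le u(w)$. Define
\[
r_e(w)=\chi(w_e)\,x_e(w)-\int_0^{w_e}\chi'(t)\,x_e(t,w_{-e})\,dt .
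\]

Fix $w_{-e}$, and write $x_e(t,w_{-e})=\int_0^1\ind[t\in I_\theta]\,d\theta$ with $I_\theta=\{t:x_e(t,w_{-e})>\theta\}$. A nonempty $I_\theta$ is a half-line with some left endpoint $t_\theta$, and its contribution to $r_e(w)$ is $\chi(t_\theta)\ind[w_e\in I_\theta]$. Therefore $r_e\ge0$ and, by independence, $\E[r_e]\le\sup_t\chi(t)\Pr[w_e\ge t]$.

For $e\ne f$ we use only $r_e\ge0$. For the favorite, $\chi'\le1$ gives $r_f(w)\ge\chi(w_f)x_f(w)-u(w)$. Thus
\[
x(w)\cdot w-u(w)-\sum_e r_e(w)\ \le\ x(w)\cdot w^\circ\ \le\ g(w^\circ).
\]
Taking expectations proves the claim.
\end{proof}

Section~\ref{sec:single} bounds $\SINGLE$ by $d\cdot\SREV$, and Section~\ref{sec:residual} bounds $\RESID$ by $4\cdot\BREV$. This gives our main theorem.

\begin{theorem}\label{thm:main}
Every distribution with complementarity $d$ satisfies
\[
\REV\ \le\ d\cdot\SREV+4\cdot\BREV\ \le\ (d+4)\max\{\SREV,\BREV\}.
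\]
\end{theorem}

\section{Bounding SINGLE}\label{sec:single}

\begin{proposition}\label{prop:single}
If $\BREV=1$, then $\SINGLE\le d\cdot\SREV$.
\end{proposition}

Call $H\subseteq E$ \emph{separable} if every $e\in H$ has a \emph{private item}, one that lies in no other member of $H$. Item prices collect the full contribution of a separable collection to $\SINGLE$.

\begin{lemma}\label{lem:separable}
If $\BREV=1$ and $H$ is separable, then $\SREV\ge\sum_{e\in H}\chi(t_e)\Pr[w_e\ge t_e]$ for all thresholds $t_e\ge1$.
\end{lemma}

\begin{proof}
For each $e\in H$, put the price $t_e-\sqrt{t_e}$ on one private item of $e$. Make all other items free. The set $e$ then costs exactly $t_e-\sqrt{t_e}$.

Suppose that $w_e\ge t_e$ and $g(0,w_{-e})<\sqrt{t_e}$. Buying $e$ gives utility at least $\sqrt{t_e}$, while every set that does not contain $e$ has value less than $\sqrt{t_e}$. So the priced item of $e$ is sold. The two events are independent, and by~\eqref{eq:tail} the second has probability at least $1-1/\sqrt{t_e}$. This item therefore earns at least
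\[
(t_e-\sqrt{t_e})(1-1/\sqrt{t_e})\Pr[w_e\ge t_e]=\chi(t_e)\Pr[w_e\ge t_e].
\]
The priced items are distinct, so these revenues add.
\end{proof}

\begin{lemma}[{\cite[Theorem 4.6]{EFFTW}}]\label{lem:partition}
If every item lies in at most $d$ hyperedges, then $E$ can be partitioned into at most $d$ separable collections.
\end{lemma}

\begin{proof}
An inclusion-minimal subfamily with the same union as $E$ is separable. Removing it lowers the maximum degree, so we can repeat at most $d$ times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
As $\chi$ vanishes on $[0,1]$, only thresholds $t\ge1$ matter in $\SINGLE$. Apply Lemma~\ref{lem:separable} to each collection from Lemma~\ref{lem:partition}, and add.
\end{proof}

\section{Bounding RESIDUAL}\label{sec:residual}

Throughout this section $\BREV=1$. We break $\RESID$ into a core and a tail, using a smooth cap in place of a cutoff. Let
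\[
c(t)=6.6\,(1-e^{-t/6}),
\qquad
\tau(t)=\int_{10}^{\max\{t,10\}}\big(s^{-1/2}-1.1\,e^{-s/6}\big)\,ds .
\]

\begin{lemma}\label{lem:coretail}
The function $\tau$ is nondecreasing, and $\RESID\le\CORE+\TAIL$, where
\[
\CORE=\E[g(c(w))],
\qquad
\TAIL=\E\Big[\sum_e\tau(w_e)+\sum_{e\ne f}\chi(w_e)\Big].
\]
\end{lemma}

\begin{proof}
We first check that $\psi\le c+\tau$. The function $c$ is concave, with $c(0)=0$, $c(1)>1.013$, $c(1.3)>1.285$ and $c(10)>5.35>\psi(10)$. Comparing endpoints gives $c(t)\ge t$ on $[0,1]$, and $c(t)\ge t/1.1+0.1\ge2\sqrt t-1$ on $[1,1.3]$.

For $t\ge1.3$, the derivative $(c-\psi)'(t)=1.1e^{-t/6}-t^{-1/2}$ has the sign of $\ln1.1-t/6+\frac12\ln t$. This last function is concave, positive at $1.3$ and negative at $10$. So on $[1.3,10]$ the difference $c-\psi$ first increases and then decreases, and hence is positive. Beyond $10$ we have $\tau'=(\psi-c)'>0$. This proves that $\psi\le c+\tau$ and that $\tau$ is nondecreasing.

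It follows that $w^\circ_e\le c(w_e)+\tau(w_e)+\chi(w_e)\ind[e\ne f]$ for every $e$. Now use that $g$ is nondecreasing and $1$-Lipschitz in each coordinate.
\end{proof}

\paragraph{Bounding CORE.}
The next inequality needs no bound on the weights.

\begin{lemma}\label{lem:laplace}
If $y$ has independent nonnegative coordinates, then
\[
\E\big[e^{-g(y)}\big]\le\exp\big(-\E[g(1-e^{-y})]\big).
\]
\end{lemma}

\begin{proof}
Number the coordinates $1,\dots,n$, let $\tilde y=1-e^{-y}$, and put
\[
\Gamma_j=\E\big[g(y_1,\dots,y_j,\tilde y_{j+1},\dots,\tilde y_n)\mid y_1,\dots,y_j\big].
\]
It suffices to show that $\E[e^{-\Gamma_j}]\le\E[e^{-\Gamma_{j-1}}]$ for each $j$. Condition on $y_1,\dots,y_{j-1}$. By independence, $\Gamma_j=a+\phi(y_j)$ and $\Gamma_{j-1}=a+\E[\phi(\tilde y_j)]$, for a constant $a$ and a convex function $\phi$ with $0\le\phi(t)\le t$. For $t>0$,
\[
\phi(1-e^{-t})\le\frac{1-e^{-t}}{t}\,\phi(t)\le1-e^{-\phi(t)}.
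\]
The first step uses convexity of $\phi$, and the second uses concavity of $s\mapsto1-e^{-s}$ on $[0,t]$. Hence $\E[e^{-\phi(y_j)}]\le1-\E[\phi(\tilde y_j)]\le e^{-\E[\phi(\tilde y_j)]}$, as required.
\end{proof}

Below, $I(x)=\int_x^\infty e^{-s}\,ds/s$ is the exponential integral.

\begin{proposition}\label{prop:core}
$\CORE\le3.185$.
\end{proposition}

\begin{proof}
By~\eqref{eq:tail}, $g(w)$ is stochastically dominated by a variable with density $s^{-2}$ on $[1,\infty)$. The standard series for $I$ gives $I(x)\le-0.5772-\ln x+x-x^2/4+x^3/18$ for $x\le1$, so $I(1/6)<1.3746$. Thus
\[
\E\big[e^{-g(w)/6}\big]\ge\int_1^\infty\frac{e^{-s/6}}{s^2}\,ds=e^{-1/6}-\tfrac16I(1/6)>0.6173 .
\]
Lemma~\ref{lem:laplace} with $y=w/6$, and homogeneity of $g$, give $\CORE\le-6.6\ln0.6173<3.185$.
\end{proof}

\paragraph{Bounding TAIL.}
Here we need only count large weights.

\begin{proposition}\label{prop:tail}
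$\TAIL\le0.795$.
\end{proposition}

\begin{proof}
For $s>1$ let $N_s=|\{e:w_e>s\}|$ and $q=\Pr[N_s\ge1]$. Since $g(w)\ge\max_ew_e$, we have $q\le1/s$. Independence gives $1-q\le e^{-\E[N_s]}$. Both $-\ln(1-q)$ and $-\ln(1-q)-q$ increase with $q$, so
\[
\E[N_s]\le\sum_{j\ge1}\frac{1}{js^j},
\qquad
\E[(N_s-1)_+]=\E[N_s]-q\le\sum_{j\ge2}\frac1{js^j}.
\]
Exactly $(N_s-1)_+$ non-favorite weights exceed $s$. Therefore
\[
\E\Big[\sum_{e\ne f}\chi(w_e)\Big]
\le\int_1^\infty(1-s^{-1/2})\sum_{j\ge2}\frac{ds}{js^j}
=\sum_{j\ge2}\frac1j\Big(\frac1{j-1}-\frac2{2j-1}\Big)=3-4\ln2<0.228 .
\]
For $s\ge10$ we have $\E[N_s]\le\frac1s+\frac5{9s^2}$ and $0\le\tau'(s)\le s^{-1/2}$. Jensen's inequality gives $I(x)\ge e^{-x}/(1+x)$. Hence
\[
\E\Big[\sum_e\tau(w_e)\Big]=\int_{10}^\infty\tau'(s)\,\E[N_s]\,ds
\le\frac2{\sqrt{10}}-1.1\,I(5/3)+\frac{10}{27}\,10^{-3/2}<0.567 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
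Scale to $\BREV=1$. By Lemma~\ref{lem:coretail} and Propositions~\ref{prop:core} and~\ref{prop:tail}, $\RESID\le3.98$. Now apply Propositions~\ref{prop:benchmark} and~\ref{prop:single}.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Our first lower bound shows that the coefficient $d$ in Theorem~\ref{thm:main} is optimal for every $d$.

\begin{proposition}\label{prop:lb}
For every $d\ge1$ and $\eps>0$, each of the following holds for some distribution with complementarity $d$ and no substitutes.
\begin{enumerate}
\item $\REV\ge d-\eps$, while $\SREV\le1+\eps$ and $\BREV\le\eps$.
\item $\REV\ge(d+1-\eps)\max\{\SREV,\BREV\}>0$.
\end{enumerate}
\end{proposition}

The second shows that the constant $4$ cannot be replaced by anything below $3$.

\begin{theorem}\label{thm:lb}
For every $\eps>0$ and all sufficiently large $d$, there is a distribution with complementarity $d$ for which $\REV\ge(d+3-\eps)\max\{\SREV,\BREV\}>0$.
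\end{theorem}

The constructions use parameters
\[
1/\eta\ \ll\ P\ \ll\ N\ \ll\ J\ \ll\ K .
\]
We first fix $d$ and all other constants. The parameters are then chosen from left to right, each sufficiently large in terms of everything before it. We write $o(1)$ for a quantity that such a choice makes arbitrarily small, uniformly over all item prices. The notation $O(\cdot)$ hides only the fixed constants. A hyperedge is \emph{active} if its weight is positive. Given item prices $p$, a set $S$ is \emph{expensive} if $p(S)>\eta$.

\subsection{Towers and Clouds}

A \emph{forest of height $h$} is a sequence of partitions of one set of items, called levels $0,\dots,h$, in which each set of level $\ell\ge1$ is the union of $N$ sets of level $\ell-1$. The following lemma says that item prices can exploit only one level.

\begin{lemma}\label{lem:forest}
Fix item prices $p$. Suppose that every set $T$ of a forest of height $h$ has a score $s(T)\in[0,\sigma]$ with $s(T)\le Cp(T)$, and that $s(T)=0$ whenever $T$ is above level $0$ and $p(T)>C$. Then the average scores of the levels sum to at most $\sigma+hC^2/N$.
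\end{lemma}

\begin{proof}
Let $\mu(T)$ be the reciprocal of the number of sets in the level of $T$. We must bound $\sum_T\mu(T)s(T)$. Among the sets that are at level $0$ or have price at most $C$, let $\mathcal A$ consist of the maximal ones. They partition the items, so $\sum_{A\in\mathcal A}\mu(A)=1$, and they contribute at most $\sigma$. The sets strictly above them have score zero. The sets strictly below some $A\in\mathcal A$ contribute, in each level, at most $(\mu(A)/N)\cdot Cp(A)\le\mu(A)C^2/N$.
\end{proof}

\paragraph{Towers.}
A \emph{tower} of height $h\ge1$ and \emph{mass} $W$ is built on $N^{h+1}$ disjoint nonempty sets of items, called \emph{blocks}. Make the blocks level $0$ of a forest of height $h$, so that the top level has $N$ sets. The sets of levels $1,\dots,h$ are the \emph{tower edges}. Each of these levels is assigned a value from $\{P,P^2,P^3,\dots\}$. The values increase with the level, and no value is used twice in the whole instance. A tower edge $T$ in a level with $\nu$ sets and value $P_T$ has weight $P_T$ with probability $W/(\nu P_T)$, and weight $0$ otherwise. Thus every level has expected total weight $W$.

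Consider an instance that contains a fixed number of towers, on disjoint sets of items, with heights $h_j$ and masses $W_j$. Its \emph{base} is the instance with the same $\feas$ and all tower weights set to zero. Let $V$ be the value of the grand bundle in the base.

\begin{lemma}\label{lem:tower}
If $\E[V^2]=O(1)$, then the following hold.
\begin{enumerate}
\item Any item prices earn at most $r+\sum_jW_j(1-\beta_j)+o(1)$. Here $r$ is their revenue in the base, with ties broken for the seller, and $\beta_j$ is the fraction of the blocks of tower $j$ that are expensive.
\item $\BREV\le\max\{\BREV(\mathrm{base}),\,2\max_jW_j\}+o(1)$.
\item Suppose that a menu of sets with prices $O(1)$ earns $r$ in the base, and that none of its sets contains a tower edge. Then $\REV\ge r+\sum_jh_jW_j-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that some tower edge is active is $O(1/P)$. The payment is at most $V$ plus the total tower weight. So, by independence, outcomes with two or more active tower edges contribute $O(1/P)$ to any revenue.

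(1) Outcomes with no active tower edge contribute at most $r$. Suppose that $T$ is the only active tower edge. If the buyer does not buy all of $T$, she pays at most $V$. If she does, she pays at most $P_T+V$. She also pays at most $p(T)+V$, since she could have bought just $T$. If she buys $T$ and $p(T)>2P_T$, then $V>P_T$. In every case she pays at most $P_T\,s(T)+2V$, where
\[
s(T)=\min\{p(T)/P_T,\,1\}\cdot\ind[p(T)\le2P_T].
\]
The term $2V$ contributes $O(1/P)$ in expectation. Give a block score $1$ if it is expensive and $0$ otherwise. Apply Lemma~\ref{lem:forest} with $\sigma=1$ and $C$ equal to twice the largest value. It shows that the average scores of levels $1,\dots,h_j$ sum to at most $1-\beta_j+o(1)$. Multiplying by $W_j$ bounds the contribution of tower $j$.

(2) A bundle price $x\le\sqrt P$ earns at most $\BREV(\mathrm{base})+O(P^{-1/2})$. Otherwise $P^{k-1/2}\le x<P^{k+1/2}$ for some $k\ge1$. The grand bundle is worth at most $A+B+B'$, where $A$ is $V$ plus the weight of the levels with value below $P^k$, $B$ is the weight of the level with value $P^k$ (if any), and $B'$ is the weight of the remaining levels. We have $\E[A^2]=O(P^{k-1})$ and $\Pr[B'>0]=O(P^{-k-1})$. By Markov's inequality, the price $x$ earns at most
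\[
4\E[A^2]/x+2\E[B]+x\Pr[B'>0]\le2\max_jW_j+O(P^{-1/2}).
\]

(3) Add every tower edge $T$ to the menu at price $(1-\eta)P_T$. A buyer with no active tower edge keeps her option or moves to a costlier one. Suppose that $T$ is the only active tower edge and $V<\eta P_T$. Then the option $T$ beats every option that does not contain $T$, and those that contain $T$ cost at least $(1-\eta)P_T$. Given that $T$ is active, this situation has probability $1-o(1)$. So each level of tower $j$ adds $W_j-o(1)$ to the revenue.
\end{proof}

\paragraph{Clouds.}
Our second component is a version of the equal-revenue example of~\cite{HN}. It has an almost deterministic total value, but yields little to item prices. For a fixed integer $R$, a \emph{cloud} consists of $RK$ hyperedges, with each item in at most $R$ of them. Each has weight $2^j/(RK)$ with probability $2^{-j}/J$ for $j=1,\dots,J$, and weight $0$ otherwise. The total weight has mean $1$. Every single weight is at most $2^J/(RK)$, and so is the variance of the total weight of any subfamily.

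Given prices, call a set $S$ \emph{stable} if it maximizes, among its own subsets, the weight of the cloud edges contained in the set minus the price of the set.

\begin{lemma}\label{lem:cloud}
For any item prices, the expected maximum price of a stable set is at most $(2R+4)/J$.
\end{lemma}

\begin{proof}
For a cloud edge $e$, let $e^*$ consist of the items of $e$ that lie in no other active cloud edge. Call $e$ \emph{bad} if $p(e^*)<p(e)/2$. Each item of $e$ is outside $e^*$ with probability at most $R/J$. By Markov's inequality, $e$ is bad with probability at most $2R/J$, and this event is independent of $w_e$.

Let $S$ be stable. If $e\subseteq S$ is not bad, then deleting $e^*$ loses at most $w_e$, so $w_e\ge p(e)/2$. Deleting all items of $S$ that lie in no such edge loses at most the weight of the bad edges. Hence
\[
p(S)\le\sum_ep(e)\,\ind[w_e\ge p(e)/2]+\sum_{e\text{ bad}}w_e .
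\]
Since $x\Pr[w_e\ge x]\le2/(RKJ)$ for all $x\ge0$, the first sum has mean at most $4/J$. The second has mean at most $2R/J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Fix an integer $k\ge\max\{2,4/\eps\}$. Take $k$ towers of height $d$ and mass $1/k$, with single items as blocks, and let $\feas=2^M$. Lemma~\ref{lem:tower} gives $\SREV\le1+o(1)$, $\BREV\le2/k+o(1)$ and $\REV\ge d-o(1)$. This proves the first part.

For the second, add a cloud of singletons ($R=1$) on new items. In the base, item prices earn $o(1)$ by Lemma~\ref{lem:cloud}, and $\BREV(\mathrm{base})\le\E[V]=1$. Offering all cloud items together at price $1-\eta$ earns $1-o(1)$, by Chebyshev's inequality. Now Lemma~\ref{lem:tower} gives $\SREV,\BREV\le1+o(1)$ and $\REV\ge d+1-o(1)$.
\end{proof}

\subsection{Adding Substitutes}

We now prove Theorem~\ref{thm:lb}. The buyer will be able to use only one of many groups of items. Each group carries a cloud worth about $1$, and on rare occasions also a \emph{prize}. A menu of groups extracts her whole value. Item prices do worse for two reasons: pricing the prizes of a group makes its cloud unaffordable, and the seller must compete with the groups that he leaves cheap. Towers make it unprofitable to remove this competition.

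\paragraph{The Value of the Best Group.}
For $\gamma>0$ and an integer $n\ge1$, let
\[
z_i=1+i\gamma,\qquad F_i=1-1/z_i,\qquad\lambda_i=\ln(F_{i+1}/F_i)\ \ (1\le i\le n),\qquad\lambda_0=0 .
\]
Consider \emph{classes} $0,\dots,n$. Class $0$ is always \emph{on}, and each class $i\ge1$ is on independently with probability $1-e^{-\lambda_i}$. For $1\le i\le n+1$, let $Z_i$ be the largest $z_j$ over the classes $j<i$ that are on, and let $Z=Z_{n+1}$. Then $\Pr[Z_i<z_k]=F_k/F_i$ for $0\le k\le i$. Put $b_0=0$ and
\[
b_i=\sup_{x\ge0}\ x\Pr[x\le z_i-1-Z_i]\qquad(1\le i\le n).
\]
This is the revenue from a prize worth $z_i-1$ when the buyer has a free alternative worth $Z_i$.

\begin{lemma}\label{lem:three}
We have $\Pr[Z\ge x]\le1/x$ for all $x>0$. For every $\eps>0$ there are $\gamma$ and $n$ such that $\E[Z]-\sum_i\lambda_ib_i\ge3-\eps$.
\end{lemma}

\begin{proof}
The first claim follows from $\Pr[Z\ge z_k]=1-F_k/F_{n+1}\le1/z_k$. Also
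\[
\E[Z]\ge\sum_{i=0}^nz_i(F_{i+1}-F_i)=\sum_{i=0}^n\frac{\gamma}{z_{i+1}} .
\]
Next we bound $b_i$. Only prices $x=i\gamma-z$ with $1\le z\le i\gamma$ can sell, and for these $\Pr[Z_i\le z]\le\big(1-\frac1{z+\gamma}\big)/F_i$. For $1\le y\le a$ we have $(a-y)(1-1/y)\le\chi(a)$, by the AM--GM inequality. Taking $y=z+\gamma$ and $a=(i+1)\gamma$ gives $b_i\le\chi((i+1)\gamma)/F_i$. Moreover $\lambda_i\le(F_{i+1}-F_i)/F_i\le\gamma/(z_i^2F_i)$ and $z_iF_i=i\gamma$. Hence
\[
\lambda_ib_i\le\gamma\,\frac{\chi((i+1)\gamma)}{(i\gamma)^2}.
\]
Fix $A=n\gamma>1$ and let $n\to\infty$. Our lower bound on $\E[Z]-\sum_i\lambda_ib_i$ converges to
\[
\ln(1+A)-\int_1^A\frac{(\sqrt x-1)^2}{x^2}\,dx=3-\frac4{\sqrt A}+\frac1A+\ln\Big(1+\frac1A\Big),
\]
which tends to $3$ as $A\to\infty$.
\end{proof}

\paragraph{The Construction.}
Fix $\gamma$ and $n$ from Lemma~\ref{lem:three}. Let
\[
\delta=\frac{\eps}{4(n+1)},\qquad\Lambda=\max\{1,\lambda_1,\dots,\lambda_n\},\qquad R=\lceil\Lambda/\delta\rceil,\qquad\kappa=(z_n+1)\Lambda^2 .
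\]
Choose positive integers $L_0<\dots<L_n$ with $L_{i+1}\ge n\kappa L_i/\delta$, and set
\[
W_i=\frac{\lambda_ib_i+2\delta}{L_i},\qquad W_i'=\frac{\delta}{L_i},\qquad W=\sum_{i=0}^n(W_i+W_i').
\]
We take $L_0$ so large that $W\le\min\{1/2,\delta/R\}$. All of these constants depend only on $\eps$. Now let $d>L_n+R$ be arbitrary, and put $h_i=d-L_i-R$.

Class $i$ consists of $N^{h_i+1}$ \emph{groups} of items, and all groups are disjoint. A group consists of a \emph{main block} and a \emph{side block}. The main block is made of $K^R$ \emph{cells} indexed by $[K]^R$, each with $N^{L_i-1}$ items. The side block has $RK$ items, indexed by $[R]\times[K]$. There are three kinds of hyperedges.
\begin{itemize}
\item \emph{Prizes.} Each cell carries a forest of height $L_i-1$, with single items at the bottom and the whole cell on top. All of its sets are prizes. A prize of class $i$ has weight $z_i-1$ with probability $1-e^{-\lambda_i/(L_i\nu)}$ and weight $0$ otherwise, where $\nu$ is the number of prizes of class $i$ at its level.
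\item \emph{Clouds.} Each group has one cloud. Its edge $(r,k)$ consists of all cells of the group whose $r$-th coordinate is $k$, together with the side item $(r,k)$.
\item \emph{Towers.} Class $i$ has two towers of height $h_i$: one of mass $W_i$ on its main blocks, and one of mass $W_i'$ on its side blocks. Two more towers, each of height $d$ and mass $(1-W)/2$, are built on new items.
\end{itemize}
Let $\feas$ consist of all subsets of groups and all subsets of tower edges. An item of class $i$ lies in at most $L_i+R+h_i=d$ hyperedges, so the complementarity is $d$. The tower masses sum to $1$, and each is at most $1/2$. We say that class $i\ge1$ is on if one of its prizes is active. This has probability $1-e^{-\lambda_i}$, so the variables $Z_i$ and $Z$ are distributed as above.

No tower edge contains a cloud edge, because a cloud edge meets both a main block and a side block. So $V$ is at most the largest total weight of a cloud plus the total weight of all prizes. Since $K$ is chosen last, this gives $\E[V^2]=O(1)$, and Lemma~\ref{lem:tower} applies. By Cauchy--Schwarz, an event of probability $o(1)$ contributes $o(1)$ to any revenue in the base.

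Let $\good$ be the event that every cloud has total weight in $[1-\eta,1+\eta]$ and that no tower edge contains two active prizes. The first condition fails with probability $o(1)$, by Chebyshev's inequality and a union bound. The second fails with probability at most $\sum_iN(\lambda_i/N)^2=o(1)$. On $\good$, each group has at most one active prize, and in the base all active edges inside a set of $\feas$ lie in a single group. In particular $V\le Z+\eta$ on $\good$.

\begin{lemma}\label{lem:revbrev}
In this instance, $\BREV\le1+o(1)$ and $\REV\ge d+3-2\eps-o(1)$.
\end{lemma}

\begin{proof}
In the base, a bundle price $x$ earns at most $x\Pr[Z\ge x-\eta]+o(1)\le1+o(1)$. Lemma~\ref{lem:tower}(2) gives the first claim.

For the second, offer each group of class $i$ at price $(1-\sqrt\eta)z_i$. In the base, on $\good$, a group of class $j$ gives utility at most $\sqrt\eta\,z_j+\eta$, and some group gives utility at least $\sqrt\eta\,Z-\eta>0$. Since $\sqrt\eta\,\gamma>2\eta$, the buyer pays at least $(1-\sqrt\eta)Z$. By Lemmas~\ref{lem:tower}(3) and~\ref{lem:three},
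\begin{align*}
\REV&\ge\E[Z]+d(1-W)+\sum_i(d-L_i-R)(W_i+W_i')-o(1)\\
&=d+\E[Z]-\sum_i(\lambda_ib_i+3\delta)-RW-o(1)\ \ge\ d+3-2\eps-o(1).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:srev}
In this instance, $\SREV\le1+o(1)$.
\end{lemma}

\begin{proof}
Fix item prices $p$. Let $\beta_i$ and $\beta_i'$ be the fractions of the main blocks and of the side blocks of class $i$ that are expensive, and let $B_i=\sum_{j<i}(\beta_j+\beta_j')$. We claim that the revenue in the base is at most
\begin{equation}\label{eq:base}
\sum_{i=0}^n\frac{(\lambda_ib_i+\delta)\beta_i+\kappa B_i}{L_i}+o(1).
\end{equation}
Given this, Lemma~\ref{lem:tower}(1) bounds the total revenue by~\eqref{eq:base} plus $1-\sum_i(W_i\beta_i+W_i'\beta_i')$, that is, by
\[
1+\sum_{j=0}^n(\beta_j+\beta_j')\Big(\sum_{i>j}\frac{\kappa}{L_i}-\frac{\delta}{L_j}\Big)+o(1).
\]
Each bracket is nonpositive by the choice of the $L_i$, and the lemma follows. We prove~\eqref{eq:base} in four steps, working in the base.

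\emph{Step 1: expensive cells spoil the cloud.}
Consider a group in which a fraction $\alpha$ of the cells are expensive. Let $\alpha_r$ be the fraction of values $k$ for which the cloud edge $(r,k)$ contains an expensive cell. Then $\prod_r\alpha_r\ge\alpha$, so the average of the $\alpha_r$ is at least $\alpha^{1/R}$. The cloud edges that contain no expensive cell thus have expected total weight at most $1-\alpha^{1/R}$. Add to $\good$ the condition that, in every group, their total weight is at most $1-\alpha^{1/R}+\eta$. By Chebyshev's inequality, we still have $\Pr[\good]=1-o(1)$.

\emph{Step 2: only prizes yield revenue.}
On $\good$, after discarding free items that add no value, the buyer's purchase is a subset $S$ of a single group. If $S$ contains no active prize, it is stable for the cloud of that group. If it contains an active prize $e$, it is stable once the prices of the items of $e$ are set to zero. Apply Lemma~\ref{lem:cloud} once for every group and once for every active prize; prizes are independent of clouds. Since $J\gg N$, the resulting bounds sum to $o(1)$. The revenue is therefore at most $\sum_e\Pr[e\text{ active}]\,s(e)+o(1)$, where $e$ ranges over the prizes of classes $1,\dots,n$ and
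\[
s(e)=p(e)\Pr[\good\text{ and }e\subseteq S\mid e\text{ active}].
\]

\emph{Step 3: the revenue from one prize.}
Let $e$ be an active prize of class $i$, in a group with a fraction $\alpha$ of expensive cells. Suppose that $\good$ holds and $e\subseteq S$. The $R$ cloud edges through any one cell weigh at most $2^J/K<\eta$ in total. So $S$ contains no expensive cell other than possibly the cell of $e$, as deleting such a cell would raise the utility. By Step~1, the utility of $S$ is at most
\[
z_i-1-p(e)+(1-\alpha^{1/R})+2\eta .
\]
In particular, $s(e)=0$ if $p(e)>z_n+1$.

On the other hand, buying a whole group of a lower class gives utility at least $Z_i-3\eta$ on $\good$, with two possible exceptions. Either an active prize of some class $j<i$ lies in a group with an expensive block, or every group of class $0$ has an expensive block. The latter forces $\beta_0+\beta_0'\ge1$. Together the exceptions have probability at most $\Lambda B_i$. They and $Z_i$ are independent of $w_e$. Outside the exceptions, the purchase of $e$ requires $p(e)\le z_i-1-Z_i+y$, where $y=1-\alpha^{1/R}+5\eta$. Since $x\Pr[x\le z_i-1-Z_i+y]\le b_i+y$ for all $x\ge0$, we get
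\[
s(e)\le\sigma_i(\alpha):=b_i+(1-\alpha^{1/R})+5\eta+(z_n+1)\Lambda B_i .
\]

\emph{Step 4: summing over the prizes.}
We also have $s(e)\le p(e)$. In an expensive cell, Lemma~\ref{lem:forest} with $C=z_n+1$ shows that the average scores of the $L_i$ levels sum to at most $\sigma_i(\alpha)+o(1)$. In any other cell they sum to at most $L_i\eta=o(1)$. The activation probabilities in one level of class $i$ are equal and sum to at most $\lambda_i/L_i$. So class $i$ contributes at most $\lambda_i/L_i$ times the average of $\alpha\,\sigma_i(\alpha)$ over its groups, plus $o(1)$.

Finally, $\alpha(1-\alpha^{1/R})\le\alpha\ln(1/\alpha)/R\le1/R$, and $\alpha=0$ unless the main block is expensive. The average is thus at most $(b_i+1/R)\beta_i+(z_n+1)\Lambda B_i+o(1)$. As $\lambda_i/R\le\delta$ and $\lambda_i\le\Lambda$, this proves~\eqref{eq:base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
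Combine Lemmas~\ref{lem:revbrev} and~\ref{lem:srev}. The parameters are chosen after $d$, so for every $d>L_n+R$ the ratio can be made at least $d+3-3\eps$. Now replace $\eps$ by $\eps/3$.
\end{proof}

\section{Arbitrary Hypergraphs and Subadditive Substitutes}\label{sec:general}

We now use the definition of~\cite{RW}, with hyperedges in the role of items. Each $e\in E$ has an independent type with finite support. For $F\subseteq E$, the value $G(F)$ is a function of the types in $F$. For all types, $G$ is monotone and subadditive with $G(\emptyset)=0$. The buyer's valuation is $v(S)=G(\{e:e\subseteq S\})$. We call such a distribution \emph{subadditive over $E$}. The model of Section~\ref{sec:prelim} is the special case $G(F)=\max_{T\in\feas}\sum_{e\in F,\,e\subseteq T}w_e$.

A \emph{single-minded} distribution on $E$ draws a pair $(f,a)\in E\times\mathbb{R}_{\ge0}$ from any finitely supported distribution, and has the valuation $S\mapsto a\cdot\ind[f\subseteq S]$.

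\begin{theorem}\label{thm:general}
For every distribution $D$ that is subadditive over $E$, there is a single-minded distribution $\tilde D$ on $E$ with $\SREV(\tilde D)\le\SREV(D)$, $\BREV(\tilde D)\le\BREV(D)$, and
\[
\REV(D)\le\REV(\tilde D)+11\cdot\BREV(D).
\]
\end{theorem}

The proof uses a stopping argument in the style of Hoffmann-J\o rgensen~\cite{HJ}, and a nonlinear form of the standard device of discounting a menu's prices (see, e.g.,~\cite{RW}).

\begin{proof}
Scale to $\BREV(D)=1$ and let $g=G(E)$, so that $\Pr[g\ge s]\le1/s$. Let $Y=\min_eG(E\setminus\{e\})$, attained at $f$. Let $\tilde v$ be the single-minded valuation given by $f$ and $a=(G(\{f\})-Y)_+$, and let $\tilde D$ be its distribution. A set that does not contain $f$ has $v$-value at most $Y$. A set that contains $f$ has $v$-value between $G(\{f\})$ and $G(\{f\})+Y$. Hence
\begin{equation}\label{eq:close}
0\le v(S)-\tilde v(S)\le2Y\qquad\text{for all }S,
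\end{equation}
which gives the claim on $\BREV$. Under item prices with $p(f)<a$, the buyer $v$ gets utility above $Y$ from $f$, so she pays at least $p(f)$. This gives the claim on $\SREV$.

Next, number the hyperedges and suppose that $Y\ge2t>0$. Let $k$ be the first index with $G(\{1,\dots,k\})\ge t$. Subadditivity gives $G(\{k+1,\dots,|E|\})\ge Y-G(\{1,\dots,k-1\})\ge t$. By independence, and summing over $k$, we get $\Pr[Y\ge2t]\le1/t^2$. So $y=Y^2/4$ also satisfies $\Pr[y\ge s]\le1/s$.

Take any menu, and lower each price $q$ by $\Delta(q)=\min\{q,2q^{3/4}\}$. The function $\Delta$ is concave and increasing, and $q-\Delta(q)$ is nonnegative and nondecreasing. Let $q$ be the payment of $v$ in the old menu. Let $q'$ be the old price of the option that $\tilde v$ takes in the new menu. Adding the two incentive constraints and using~\eqref{eq:close} gives $\Delta(q)-\Delta(q')\le2Y$.

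The loss $\ell=q-q'+\Delta(q')$ satisfies $\ell\le q\le g$. If $q\le16$ or $q'\ge q$, then $\ell\le\Delta(q)$. Otherwise concavity gives $\frac32q^{-1/4}(q-q')\le2Y$. In both cases, by weighted AM--GM,
\[
\ell\le2g^{3/4}+\tfrac83y^{1/2}g^{1/4}\le\tfrac{26}9g^{3/4}+\tfrac{16}9y^{3/4}.
\]
With $s_0=(14/3)^4$, our two bounds on $\ell$ imply
\[
\ell\le\min\{g,s_0\}+\tfrac{26}9\big(g^{3/4}-s_0^{3/4}\big)_++\tfrac{16}9\big(y^{3/4}-s_0^{3/4}\big)_+ .
\]
Integrating the tails of $g$ and $y$ yields $\E[\ell]\le1+\ln s_0+\frac{14}3\cdot3s_0^{-1/4}=4+4\ln\frac{14}3<11$.
\end{proof}

\begin{corollary}\label{cor:general}
Fix a hypergraph $E$.
\begin{enumerate}
\item If $E$ has maximum degree $d$, then every distribution that is subadditive over $E$ satisfies $\REV\le d\cdot\SREV+11\cdot\BREV$.
\item Let $\rho_1(E)$ be the supremum of $\REV/\max\{\SREV,\BREV\}$ over single-minded distributions on $E$. The same supremum over distributions that are subadditive over $E$ lies in $[\rho_1(E),\rho_1(E)+11]$. So does the supremum over the distributions of Section~\ref{sec:prelim} with hyperedges $E$.
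\end{enumerate}
\end{corollary}

\begin{proof}
(1) Revealing $f$ to the seller shows that $\REV(\tilde D)\le\sum_e\sup_tt\Pr[f=e,\,a\ge t]$~\cite{Myerson}. Pricing private items collects the terms of any separable collection. So $\REV(\tilde D)\le d\cdot\SREV(\tilde D)$ by Lemma~\ref{lem:partition}, and Theorem~\ref{thm:general} applies.

(2) The upper bound is immediate from Theorem~\ref{thm:general}. For the lower bound, take a single-minded distribution and let $\feas=2^M$. Independently give each $e$ the weight $t>0$ with probability $\eps\Pr[(f,a)=(e,t)]$, and weight $0$ otherwise. Each of $\REV$, $\SREV$ and $\BREV$ then equals $\eps$ times its single-minded value, up to $O(\eps^2)$. Let $\eps\to0$.
\end{proof}

\appendix
\section{The Proxy for Selling Separately}\label{app:proxy}

In the December 2016 version of~\cite{EFFTW}, $\SREV^*$ counts an item as sold only if some set has positive utility and all such sets contain the item. The following example, with $d=2$ and no substitutes, shows that no bound depending only on $d$ holds for this quantity.

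Take disjoint hyperedges $T_1,\dots,T_n$ of $N$ items each, where $T_j$ has weight $2^j$ with probability $2^{-j}$. Give every singleton the weight $N^{-1/2}$ with probability $N^{-3/4}$. All weights are otherwise zero. As $N\to\infty$, the expected total weight of the singletons tends to $0$, so $\BREV\le4+o(1)$. Pricing one item of each $T_j$ at $2^j$ shows that $\REV\ge\SREV\ge n$.

If at least $N/2$ items cost less than $N^{-1/2}$, then with probability $1-o(1)$ two different singletons have positive utility, and no item is counted. Otherwise every $T_j$ costs at least $\sqrt N/2$, and the expected counted revenue is again $o(1)$. So $\SREV^*=o(1)$, while $n$ is arbitrary.

\end{document}
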